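# Flexibility reservation with fallback: sharp guarantees, a counterexample, and a policy that dominates random dispatch

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yan, Castro, Frazier, Ma and Nazerzadeh study matching queues in which flexible agents may pose as specialists. Their main theorem states that flexibility reservation with fallback (FRfb) is never worse than random dispatch. We show that this is false in general and determine exactly when it holds. We give a parameter-free policy that has the stated guarantee on every compatibility graph and for every strategy profile, and is also never worse than FRfb. We also find the exact worst-case ratio of FRfb to the first-best. For patient jobs this raises the known bound of 1/2 to 0.682…, which no policy in the original class can beat.

## 1. Model and results

### Model

We use the model of [1]. Agents and jobs have types 0, …, J, where J ≥ 1. Type 0 agents are *flexible* and can serve every job. Type j ≥ 1 agents are *specialized* and serve only type j jobs.

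Arrivals are exogenous and arbitrary, and simultaneous arrivals come in a specified order. For long-run statements we assume that N(T)/T converges almost surely and in L¹, where N(T) counts arrivals by time T. The system starts empty. Agents have independent Exp(θ) patience.

An arriving job is offered to waiting agents one at a time. Compatible agents accept and others reject. The job survives each rejection with probability p, and is lost if nobody accepts it.

A type i agent joins queue q with probability σ(i,q), independently of everything else. A *priority-list policy* gives each job type an ordered list of disjoint sets of queues, called tiers. Offers go tier by tier, in uniformly random order within a tier. This is the policy class of [1]. It includes three policies on the queues 0, …, J:

- **RND** has a single tier containing all queues.
- **FR** offers a type j job to queue j and then to queue 0.
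- **FRfb** follows FR and then uses a *fallback tier* containing all other queues.

Let M^π(T) count the matches of policy π by time T, and let TP(π;σ) = limsup E M^π(T)/T. Write M\*(T) and FB for these quantities under FR with truthful reports. This is the full-information first-best [1, Proposition 2].

A profile is *admissible* if specialized agents are truthful. Its *hidden fraction* is s = 1 − σ(0,0).

Agents maximize their probability of being matched. Let U_{i,q}(T) be the expected sum, over type i agents arriving by T, of that probability when the agent joins q and all others follow σ. The profile is an *equilibrium* if σ(i,q) > 0 implies U_{i,q′}(T) ≤ U_{i,q}(T) + o(T) for all q′.

### Previous results

Statements from [1] refer to its January 2026 arXiv revision.

- Theorem 1 of [1] asserts that TP(FRfb;σ) ≥ TP(RND) for every admissible σ. It also asserts that truth-telling is weakly dominant for specialized agents.
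- Proposition 5 of [1] gives TP(FRfb;σ) ≥ FB/2 when p = 1, for any graph and profile. No ratio is given for p < 1.
- For p = 1, the Ranking algorithm of Karp, Vazirani and Vazirani [2] can be run without reports and obtains a fraction 1 − 1/e ≈ 0.632 of the offline optimum. It is not a priority-list policy.

Other guarantees for matching with abandonment, such as [3] and the recent optimal ratio of [4], concern weighted matching with observed types and Poisson arrivals. I know of no later improvement or correction of [1].

### New results

For s ∈ [0,1], define

$$\alpha(s)=\min_{h\ge0}\frac{1-s+se^{-h}+sh}{1+sh}.$$

For s > 0 this equals 1 − e^{−h}, where h > 0 solves e^h = 1 + h + 1/s. The function decreases from α(0) = 1 through α(1/2) = 0.778… to α(1) = 0.682….

**Theorem 1 (sharp guarantees).** Fix J ≥ 1.

(a) For every admissible σ, every arrival process and every T,

$$\mathbb E M^{\rm FRfb}(T)\ \ge\ \begin{cases}\alpha(s)\,\mathbb E M^*(T),&p=1,\\ (1-s)\,\mathbb E M^*(T),&p<1.\end{cases}$$

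For every p and σ the constant is best possible, even for long-run throughput.

(b) The infimum of TP(FRfb;σ)/FB over instances and admissible equilibria is exactly α(1) if p = 1, and exactly 1/2 if p < 1.

(c) Let p = 1. For every priority-list policy, the infimum of TP/FB over instances and equilibria is at most α(1). For RND it is at most 1/2 + ln(J+1)/(2J).

**Theorem 2 (exact range of the dominance claim).**

(a) If J = 1 or p = 0, then TP(FRfb;σ) ≥ TP(RND) for all admissible σ.

(b) For every J ≥ 2 and p > 0, there is an instance in which TP(FRfb;σ) < TP(RND) at the unique admissible equilibrium.

(c) For J = 2 and p = 1, dominance also fails for an admissible profile with stationary Poisson arrivals.

(d) Let J ≥ 2 and 0 < p < 1. No priority-list policy with a designated queue for each type is both always first-best under truthful reports and always at least as good as RND under admissible profiles.

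By (d), a general repair must leave the priority-list class. The next theorem gives such a repair.

**Theorem 3 (dominance restored and extended).** Fix any compatibility graph and priority-list policies π₁, …, π_K on a common set of queues. There is a history-dependent policy H, using no knowledge of the arrival process, θ, p or σ, such that for every instance and every profile σ,

$$\mathrm{TP}(H;\sigma)\ge\max_i \mathrm{TP}(\pi_i;\sigma).$$

Take the base policies to be FRfb and RND in the model above. Then H is never worse than RND, is first-best under truthful reports, and has the throughput ratios of Theorem 1(a). Truth-telling is weakly dominant for specialized agents under H.

## 2. Two pathwise lemmas

Fix the arrivals, patience times and queue choices. For each job–agent pair, draw an independent uniform key and a coin that is *fatal* with probability 1 − p. Sorting by tier and then by key gives each job a list of agents that does not depend on who is waiting.

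An agent on the list *stops* the job if she is compatible or her coin is fatal. The first waiting agent who stops the job is matched if she is compatible. Otherwise the job is lost.

Lemma 1 holds for any fixed lists and any compatibility graph. Part (a) is a pathwise form of a lemma on RND in [1]. Part (b) is the familiar deletion property of greedy matching, as in [2].

**Lemma 1.** Compare a run with a modified run that has the same lists and coins. Let M and M′ be their match counts by time T.

(a) Suppose the modified run discards D agents at arbitrary times up to T. Then its waiting set is always contained in the original one, and M ≤ M′ + D.

(b) Suppose no rejection is fatal and the modified run discards arbitrary agents and jobs. Then M′ ≤ M.

*Proof.* (a) Suppose the waiting sets satisfy S′ ⊆ S and the original run matches agent a. If a ∈ S′, she is also the first agent of S′ to stop the job, so she is matched there too. Inclusion is therefore preserved. Each agent matched in the original run has by then been matched or discarded in the modified run, which gives the inequality.

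(b) At a given moment, let V(S) count the remaining matches up to T from waiting set S, with no further discards. By (a), V(S+a) ≤ V(S) + 1.

Backward induction on events also gives V(S) ≤ V(S+a). Indeed, the two runs act identically until a abandons or is matched. If she is matched, the smaller run either loses that job, and the runs merge, or matches another agent, and the waiting sets again differ by one agent.

So discarding an agent cannot increase the number of past matches plus V. Neither can discarding a job, because V(S) ≤ 1 + V(S−a). ∎

The next lemma confirms the incentive claim of [1].

**Lemma 2.** Under FRfb, a type j ≥ 1 agent a who is matched after joining some queue would be matched no later by joining queue j.

*Proof.* Deviating from queue j moves a weakly later on type j lists and weakly earlier on all other lists. Let S and S′ be the waiting sets in the truthful and deviating runs. We show that S ⊆ S′ as long as a ∈ S.

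Suppose the deviating run matches b ∈ S. If b = a, the job has type j, and the truthful run matches her too. If b ≠ a, the first agent to stop the job in the truthful run is b or a. If it is a, the job has type j, since otherwise she would stop it ahead of b in the deviating run as well. So the truthful run matches b or a. ∎

## 3. The guarantees in Theorem 1

Fix an admissible σ and a horizon T.

### 3.1 A first-best reference run

Define a full-information run R as follows. A type j ≥ 1 job takes the oldest waiting type j agent, if there is one. Every other job takes the first waiting flexible agent on its FRfb list, if there is one. By memorylessness, the numbers of waiting agents of each type evolve as under the first-best. Hence E M^R(T) = E M\*(T).

Among the agents that R matches by time T, let

- X be the set matched through the fallback tier;
- Y be the set matched from queue 0;
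- Z be the number of specialized agents.

Then |X| + |Y| + Z ≤ M^R(T).

**Lemma 3.** E|X| ≤ s·E(|X| + |Y|).

*Proof.* For a flexible agent a, consider R without her. Let E_a be the event that, in this run, some job arriving by T and within her patience window finds its own queue and queue 0 both empty. This event is independent of her queue choice.

While a waits in R, she does not affect the other agents. So a ∈ X requires that E_a occurs and that she did not join queue 0. If E_a occurs and she joined queue 0, then a ∈ Y.

Writing Λ = E Σ_a 1(E_a), we get E|X| ≤ sΛ and E|Y| ≥ (1−s)Λ. The claim follows. ∎

### 3.2 Patient jobs: p = 1

We construct a run P of FRfb with discards whose queue lengths follow those of R.

**Seats.** Each arriving agent brings a *seat* labelled with her type and queue, and sits in it. Agents may later change seats within their queue. Every seat always has exactly one occupant, and specialized seats always hold specialized agents. A flexible seat is *spoiled* if it holds a specialized agent. The rules are as follows.

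1. When an agent abandons, her current seat is removed.

2. Call a type j ≥ 1 job a *lottery job* if queue j contains a specialized seat. FRfb matches the occupant of a uniformly random seat x of queue j, and we say that x wins. Remove the oldest specialized seat y of that queue. If x ≠ y, move the occupant of y into x.

3. For any other job, all compatible agents sit in flexible seats. If there is no flexible seat, the job is lost. Otherwise let x be the flexible seat whose occupant is first on the job's list. If she is compatible, FRfb matches her. If not, discard both her and the job. In either case remove x.

Lemma 1(b) gives M^FRfb(T) ≥ M^P(T).

**The seats evolve as R.** Condition on the arrivals and queue choices. Given the past, the residual patience times of the occupants are independent Exp(θ) variables, and the keys of a new job are independent uniforms. This holds whoever sits where. We may therefore attach clocks and keys to seats instead of agents without changing the law of the process.

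In this representation the seats follow exactly the rules of R, with Z lottery jobs by time T. Which seat is removed never depends on a lottery outcome. Consequently, *conditional on the entire trajectory of R, the lottery winners are independent and uniform in their queues.*

In rule 3, an occupant of the job's own queue or of queue 0 is always compatible. So M^R(T) − M^P(T) is the number of seats in X that are spoiled when removed. A flexible seat is spoiled exactly when it has won a lottery.

**Counting spoiled seats.** Condition on R. For a lottery job z, let n_z be the number of seats in its queue, and let m_z ≤ n_z − 1 be the number of flexible ones. For x ∈ X, put h_x = Σ_z 1/m_z, summed over the lotteries in which x takes part. Each lottery contributes at most 1 in total, so

$$\sum_{x\in X}h_x\le Z.$$

Since 1 − 1/n ≥ e^{−1/(n−1)} for n ≥ 2,

$$\Pr(x\text{ is never spoiled}\mid R)=\prod_z\Big(1-\frac1{n_z}\Big)\ge e^{-h_x}.$$

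If s = 0, then X is empty and we are done. Otherwise the definition of α gives 1 − e^{−h} ≤ (1 − α(s))(1/s + h) for all h ≥ 0. Using Lemma 3,

$$\begin{aligned}\mathbb E[M^R(T)-M^P(T)]&\le \mathbb E\sum_{x\in X}(1-e^{-h_x})\\&\le(1-\alpha(s))\,\mathbb E\big[|X|/s+Z\big]\\&\le(1-\alpha(s))\,\mathbb E\big[|X|+|Y|+Z\big]\\&\le(1-\alpha(s))\,\mathbb E M^R(T).\end{aligned}$$

This proves the inequality in Theorem 1(a) for p = 1.

### 3.3 Arbitrary p

FRfb can be viewed as FR in which each agent matched through the fallback tier is discarded. Lemma 1(a) therefore gives M^FRfb ≥ M^FR.

Let R° be R with the fallback tier deleted from its lists. Then R is R° with the agents of X discarded, so Lemma 1(b) gives M^{R°} ≥ M^R − |X|.

The rules of R° and FR differ only in which agent they take from a given queue. By memorylessness, their match counts have the same law. Lemma 3 now yields

$$\mathbb E M^{\rm FRfb}(T)\ge \mathbb E M^R(T)-\mathbb E|X|\ge(1-s)\,\mathbb E M^*(T).$$

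### 3.4 Equilibria

For p = 1, the lower bound in Theorem 1(b) follows from α(s) ≥ α(1). For general p we use a deviation argument in the style of Vetta [5].

Let G_a be the event that agent a would be matched under FRfb if she reported truthfully, with everything else unchanged. Suppose a compatible job z, of type j, arrives within her patience window. We claim that G_a occurs or FRfb matches z.

- If a is specialized, she is already truthful. If she is never matched, queue j is nonempty when z arrives, so z is matched.
- If a is flexible and G_a fails, she receives no offer in the run where she is truthful. The other agents then evolve as if she were absent, and z is taken by another agent in queue j or queue 0. By Lemma 1(a), that agent is also waiting in the actual run. So z is matched there.

Apply the claim to the pairs matched by the first-best on the same arrivals and patience times. This gives

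$$\mathbb E M^*(T)\le \mathbb E M^{\rm FRfb}(T)+\sum_iU_{i,i}(T).$$

At equilibrium, the last sum is at most Σ_{i,q} σ(i,q)U_{i,q}(T) + o(T). This double sum is the expected number of agents who arrive by T and are eventually matched.

For every ε > 0, the expected number of patience windows containing T is at most E[N(T) − N((1−ε)T)] + e^{−θεT}E N(T). It is therefore o(T). Hence E M\*(T) ≤ 2E M^FRfb(T) + o(T), as required.

## 4. Tightness in Theorem 1

Write a_i for the arrival of a type i agent and z_j for a type j job. Exponents denote repetition. Arrivals in a pattern are consecutive and instantaneous unless a pause is shown, as in the examples of [1].

To obtain an instance, repeat a pattern with period L. As L → ∞, the probability that any patience window reaches a given copy from earlier copies tends to 0. Expected matches per period and match probabilities then converge, uniformly in σ, to those of one copy started empty. So strict inequalities for one copy persist for large L.

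**Part (a), p = 1.** Let h attain the minimum defining α(s), and put k_j = ⌊σ(0,j)nh⌋. Use the pattern

$$a_0^n\,(a_1z_1)^{k_1}\cdots(a_Jz_J)^{k_J}\,z_0^n.\tag{1}$$

The first-best makes n(1 + sh) + O(1) matches.

Suppose n_j flexible agents join queue j ≥ 1. That queue has n_j + 1 members at each type j job. So each of its flexible agents remains for the type 0 jobs with probability (1 − 1/(n_j+1))^{k_j}. When σ(0,j) > 0, this tends to e^{−h} by the law of large numbers. FRfb therefore makes n(sh + 1 − s + se^{−h}) + o(n) matches in expectation, and the ratio tends to α(s).

**Part (a), p < 1.** Suppose the fallback tier contains B incompatible agents. A job reaches a given flexible agent in that tier with probability at most

$$\frac1{B+1}\sum_{i=0}^Bp^i\le\delta_B:=\frac1{(1-p)(B+1)}.$$

On the pattern a₀ a₁^B z₀, the first-best makes one match. FRfb makes at most 1 − s + δ_B in expectation. Let B → ∞.

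**Part (b), p < 1.** Take n ≥ 2, choose τ with e^{−θτ} = 1/(n+1), and use

$$a_0^n\,z_1\ [\text{pause }\tau]\ a_1^B\,z_0^n.\tag{2}$$

Let everyone join queue 1. A flexible agent is matched there with probability at least 1/n. In any other queue she must survive the pause, which has probability 1/(n+1). Together with Lemma 2, this shows that the profile is an admissible equilibrium.

In expectation, FRfb makes at most 1 + n²δ_B matches, and the first-best makes 1 + (n−1)/(n+1). Letting B → ∞ and then n → ∞ gives the ratio 1/2.

**Parts (b) and (c), p = 1.** Take any priority-list policy. If its list for type 1 jobs is empty, its ratio is 0 on a₁z₁. Otherwise let Q be the first nonempty tier of that list. There are two cases.

*Some q ∈ Q is on the list for type 0 jobs.* Use a₀^n (a₁z₁)^{⌊nh⌋} z₀^n, with h the minimizer for α(1), and let everyone join q. Every flexible agent is matched with certainty. A waiting specialized agent does not affect the others, since p = 1, and q gives her the best position for every type 1 job. So this is an equilibrium. By the calculation for (1), its ratio tends to α(1). For FRfb we have q = 1, which completes part (b).

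*No queue in Q is on the list for type 0 jobs.* Use (2) with B = 0, and let everyone join one queue of Q. All queues of Q give the same match probability, which tends to 1/n as L → ∞. Other queues give at most 1/(n+1). This equilibrium makes one match per period, so its ratio tends to 1/2 < α(1).

**The bound for RND.** Use a₀^J (a₁z₁)⋯(a_J z_J) z₀^J, on which the first-best makes 2J matches. When z_j arrives, at least J − j + 1 flexible agents remain. So z_j goes to the specialist with probability at most 1/(J − j + 2).

The number of flexible agents left for type 0 jobs equals the number of jobs taken by specialists. Its mean is at most ln(J+1). Thus RND makes at most J + ln(J+1) matches in expectation. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

### Part (b): the counterexample

Let flexible agents join queue 1, and consider

$$a_0\ a_2\ z_2\ a_1\ z_1\ z_2^m.\tag{3}$$

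FRfb gives the first job to a₂. It gives z₁ to a₀ or a₁ with equal probability. A third match occurs exactly when a₀ remains. The expected total is **5/2**.

RND gives the first job to a₂ with probability 1/2, and then also expects 5/2 in total. Otherwise it uses a₀. In that case it matches z₁ with probability (1+p)/2, and later matches a₂ with probability at least 1 − 2^{−m}. Its expected total is at least

$$\frac52+\frac p4-2^{-m-1},$$

which exceeds 5/2 once 2^{−m} < p/2. For p = 1 and m = 1, RND expects exactly **11/4**.

To make the profile the unique admissible equilibrium, alternate (3) with the pattern a₀a₁z₁, separated by long gaps. Both policies make one match on the new pattern.

In queue 1, a flexible agent's match probabilities on the two patterns are 1 and 1/2. In any other queue they are at most 1 and 0. So for long gaps queue 1 is strictly best, whatever the other flexible agents do. Lemma 2 covers the specialists.

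*Where the proof in [1] fails.* Its Case 2 asserts that, under FRfb, keeping a flexible agent is at least as valuable as keeping a specialist. The lemma cited there says only that an extra agent adds at most one match under RND. After the first job of (3), with p = 1, keeping a₀ yields 3/2 further matches, while keeping a₂ yields 2.

### Part (d)

Let q_i be the queue designated for type i, and suppose the policy is always first-best under truthful reports. Then q_j is on the type j list for j = 1, 2.

Type 2 jobs must also try q₂ strictly before q₁, if they try q₁ at all. Otherwise the job in a₁a₂z₂ is lost with probability at least (1−p)/2.

Now let flexible agents join q₁ in (3). The first job goes to a₂, and z₁ takes a₀ with probability 1/2. The policy expects at most 5/2 matches, which is less than RND for large m.

### Part (a)

Fix the arrivals and the horizon. At a given moment, let V(A) be the expected number of remaining matches under RND when A is the vector of waiting type counts. Lemma 1(a) gives V(A+e_i) ≤ V(A) + 1.

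We show by backward induction that V(A+e₀) ≥ V(A+e_j) if J = 1 or p = 0. Give the two extra agents the same patience and keys. The runs act differently only when a job of type k ≠ j is offered to the extra agent. The first run then has value 1 + V(A). For the second run there are two possibilities.

- It loses the job and has value V(A+e_j) ≤ 1 + V(A).
- It matches another agent. This requires p > 0, so J = 1, j = 1 and k = 0. Its value is 1 + V(A−e₀+e₁) ≤ 1 + V(A), by induction.

Thus, if RND is used afterwards, the outcomes of a job are ranked from best to worst as follows: match a specialist, match a flexible agent, lose the job.

When A_j > 0 for a job of type j ≥ 1, FRfb obtains the best outcome with probability at least A_j/(A_j+A₀). RND obtains it with at most that probability. FRfb can lose a job only when the job's own queue and queue 0 are empty, and in that case it acts exactly as RND.

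So one FRfb step followed by RND is at least as good as RND. Backward induction gives E M^FRfb(T) ≥ E M^RND(T).

### Part (c)

Set θ = 1. Let agents of types 0, 1, 2 arrive at rates 1, 3n, 1, and jobs at rates 0, 2n, 1. Flexible agents join queue 1. Under either policy, let (x,b,y) be the stationary numbers of waiting agents of types 0, 1, 2.

**The limit n → ∞.** Both x and y are stochastically at most Poisson(1). Consider the birth–death chain with birth rate λ and death rate 2n + k in state k ≥ 1. In stationarity, 2n + k is Poisson(λ) conditioned to be at least 2n. The variable b dominates this chain with λ = 3n, and x + b is dominated by it with λ = 3n + 1. So for each ε > 0, Pr(|b − n| > εn) is exponentially small in n.

Both policies therefore match type 1 jobs at rate 2n − o(1). In the balance equations for (x,y), the rate 2nx/(x+b) at which these jobs remove flexible agents can be replaced by 2x, with error o(1).

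By tightness, the law of (x,y) converges to the unique stationary law of a limit chain. In that chain each flexible agent leaves at rate 3, each type 2 agent leaves at rate 1, and only type 2 jobs arrive. Their matching rate is Pr((x,y) ≠ (0,0)). It suffices to show that this is strictly larger under RND.

**Comparison in the limit chain.** For x, y ≥ 1, let Δ(x,y) be the expected total excess of FRfb's matches when started at (x−1,y) rather than (x,y−1).

Couple the extra type 2 agent of the first run with the extra flexible agent of the second. They leave together at rate 1, and the flexible one leaves alone at rate 2. A job either takes a common type 2 agent or merges the runs, and it is matched in both.

If the flexible agent leaves alone, the first run has a spare agent. By Lemma 1 this yields zero or one extra match. It yields one with positive probability, for example when all other agents leave and then a job arrives. Hence 0 < Δ ≤ 1.

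The relative value function of FRfb is Lipschitz by Lemma 1. Integrate its Poisson equation against the stationary law of RND. The two chains differ only in that RND moves to (x−1,y) instead of (x,y−1) at rate x/(x+y). So RND's matching rate exceeds that of FRfb by

$$\mathbb E_{\rm RND}\Big[\frac{x}{x+y}\,\Delta(x,y);\ x,y\ge1\Big]>0.$$

The strict inequality persists for large n. ∎

## 6. Proof of Theorem 3

The policy runs the bandit algorithm Exp3 [6] over randomly timed epochs. The adaptive learning-rate analysis follows ideas from [7, 8]; see [9] for scale-free bandits. Lemma 1(a) bounds the cost of restarting, with no mixing assumption. We may assume K ≥ 2.

**The policy.** Put t₀ = 0, and for k ≥ 1 draw t_k independently and uniformly from [k², (k+1)²). Epoch k is [t_{k−1}, t_k). At its start, stop making offers to all earlier agents. Then draw a base policy I_k from the distribution

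$$w_k(i)\propto e^{-\eta_k\hat L_{k-1}(i)}$$

and use it throughout the epoch.

To define these quantities, let n_k be the number of jobs in epoch k, and let ℓ_k(i) ∈ [0,n_k] be the number that π_i would lose. The platform observes n_k and ℓ_k(I_k). Set

$$\hat\ell_k(i)=\frac{\ell_k(i)\mathbf 1\{I_k=i\}}{w_k(i)},\qquad \hat L_k=\sum_{r\le k}\hat\ell_r,\qquad S_k=1+\sum_{r\le k}n_r^2,\qquad \eta_k=S_{k-1}^{-1/2}.$$

**The cost of learning.** Fix T, and truncate the last epoch, numbered m, at T. Condition on all randomness except the draws I_k. Each epoch starts empty, so the ℓ_k(i) and η_k are now fixed. Define

$$\Phi_k(\eta)=-\frac1\eta\ln\Big(\frac1K\sum_ie^{-\eta\hat L_k(i)}\Big),$$

$$c_k=\Phi_k(\eta_k)-\Phi_{k-1}(\eta_k)=-\frac1{\eta_k}\ln\sum_iw_k(i)e^{-\eta_k\hat\ell_k(i)}.$$

By the power-mean inequality, Φ_k is nonincreasing in η. The sequence η_k is nonincreasing too. So for every i,

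$$\sum_{k\le m}c_k\le\Phi_m(\eta_m)\le\hat L_m(i)+\sqrt{S_m}\,\ln K.$$

We have c_k ≥ 0. The inequalities e^{−u} ≤ 1 − u + u²/2 for u ≥ 0 and ln v ≤ v − 1 also give

$$c_k\ge\ell_k(I_k)-\frac{\eta_k}2\sum_iw_k(i)\hat\ell_k(i)^2.$$

Taking expectations,

$$\mathbb E[\ell_k(I_k)-c_k]\le\min\Big\{n_k,\frac{Kn_k^2}{2\sqrt{S_{k-1}}}\Big\}\le\frac{Kn_k^2}{\sqrt{2S_k}}\le\sqrt2\,K\big(\sqrt{S_k}-\sqrt{S_{k-1}}\big).$$

The loss estimates are unbiased, so summing over k gives

$$\mathbb E\sum_k\ell_k(I_k)\le\sum_k\ell_k(i)+2K\sqrt{S_m}.\tag{4}$$

Now remove the conditioning. Epochs up to T have length O(√T), and N(t)/t converges almost surely. Hence max_k n_k = o(T) almost surely. Since S_m ≤ 1 + N(T)·max_k n_k, we get √S_m = o(T) almost surely. Also √S_m ≤ 1 + N(T), so the L¹ convergence of N(T)/T gives E√S_m = o(T).

**The cost of restarting.** The sum Σ_k ℓ_k(i) counts the jobs lost by π_i when it discards all waiting agents at each epoch boundary. By Lemma 1(a), these discards cost at most D(T) matches. Here D(T) counts the agents arriving by T whose patience window contains a boundary.

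The density of boundaries at time t is at most t^{−1/2}. So an agent arriving at t is counted with probability at most 1/(θ√t). For every fixed u > 0,

$$\mathbb E D(T)\le\mathbb E N(u)+\frac{\mathbb E N(T)}{\theta\sqrt u}.$$

Thus E D(T) = o(T). Together with (4), this gives E M^H(T) ≥ E M^{π_i}(T) − o(T) for every i, which proves the throughput bound.

**Incentives.** An agent's report affects only the draws for later epochs, in which she receives no offers. Within her own epoch, reports are irrelevant under RND, and Lemma 2 applies under FRfb. So truth-telling is weakly dominant for specialized agents. ∎

## 7. What remains open

Theorem 1 determines the best worst-case ratio among priority-list policies when p = 1. For unrestricted policies a gap remains.

When s = 1, no policy can guarantee more than 3/4. To see this, let a₀ and a₁ arrive in random order and both report type 1, followed by z₁z₀. The first-best makes 2 matches, while any policy that cannot see types expects at most 3/2. I do not know where the optimal ratio lies between 0.682… and 3/4.
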